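\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\real}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof}. }
\newcommand{\fin}{\hfill q.e.d.\par\medskip}

\begin{document}

\noindent{\large\bf A short construction of the singly periodic Scherk-Costa surfaces}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} We give a short proof of the theorem of Mart\'\i n and Ramos Batista on embedded singly periodic minimal surfaces with genus one, six Scherk-ends and no plane of symmetry. In a suitable co-ordinate the residue conditions hold identically. The one remaining period is closed by the implicit function theorem at the Costa surface, and no integral has to be estimated.

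\sect{1. Introduction}
Scherk's singly periodic surface [Sk] dates from 1835. It has many planes of symmetry, and most later constructions of embedded minimal surfaces with the same kind of ends relied on such planes (see [K] and [T1]). In [T1], M. Traizet asked whether one can do without them. F. Mart\'\i n and V. Ramos Batista answered this question in [MRB] with the Scherk-Costa surfaces, or SC surfaces. These resemble the Costa surface and keep its two straight lines, but they have a pair of Scherk-ends in place of each of its three ends.

The purpose of this paper is to give a simpler proof of their main result, [MRB, Theorem 1.1]. We obtain it in the following form.

\stm{Theorem 1.1.}{\it There are $\theta_0>0$ and a real-analytic family $S_\theta$, $0<\theta<\theta_0$, of complete connected singly periodic minimal surfaces in $\real^3$, no two of them similar, with the following properties.

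\noindent(a) Modulo its group of translations, $S_\theta$ has genus one.

\noindent(b) $S_\theta$ has a fundamental piece $P$, a surface with border in $\real^3$ whose ends, modulo translation, are exactly six Scherk-ends. The piece $P$ contains a segment $l_2$ and a straight line $l_1$ which bisects $l_2$ perpendicularly. The half-turns about $l_1$ and $l_2$ generate the symmetry group of $P$.

\noindent(c) The border of $P$ is made up of four congruent curves and of the two parallels to $l_1$ through the endpoints of $l_2$. Repeated half-turns about the border lines produce all of $S_\theta$ from $P$. The four curves contribute no symmetry: the half-turns about $l_1$, $l_2$ and the border lines generate the full symmetry group of $S_\theta$.

\noindent(d) $S_\theta$ is properly embedded.}
\medskip

In [MRB], one residue equation and two period equations are solved simultaneously, by means of Cardano's formula and a long series of numerical bounds for elliptic integrals. Embeddedness is then obtained from the maximum principle, along an auxiliary family of surfaces with boundary. Later, Hauswirth, Morabito and Rodr\'\i guez [HMR] constructed surfaces with six Scherk-ends and any positive genus by analytic gluing. Their theorem does not address the symmetry statements in (b) and (c).

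We keep the Weierstrass data found in [MRB], but write them in a co-ordinate which fixes the ends, and take the slope of the ends as the parameter. The residue equation then holds identically, and the Costa surface becomes a regular point of the period problem. The general idea of closing periods near a known limit surface is not new. Traizet uses the implicit function theorem in this way in [T2]. The limit-method of L\"ubeck and Ramos Batista [LRB] is closer still, and was applied to saddle towers in [SRB]. Our splitting of the embeddedness proof into a compact part and graphical ends also has a precedent in [LRB]. What we add is the normal form (4) and the computation in Lemma 6.1.

The only substantial result that we quote is the existence and embeddedness of the Costa surface, which is the starting point of [MRB] as well. Our argument gives no numerical value for $\theta_0$. The main theorem of [MRB] specifies no range either, although its proof works in an explicit interval of the conformal parameter.

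Sections 4 to 6 construct the surfaces. Item (d) is proved in Section 7, and the remaining items in Section 8.

\sect{2. Background}
The following theorem and the Schwarz reflection principle can be found in [HK] and [K]. We write $e_2=(0,1,0)$.

\stm{Theorem 2.1.}(Weierstrass representation). {\it Let $g$ be a meromorphic function and $dh$ a holomorphic 1-form on a Riemann surface $\T$. Assume that the zeros of $dh$ are exactly the zeros and poles of $g$, with the same orders, and put
\[
\Phi=(\phi_1,\phi_2,\phi_3)=\Bigl(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Bigr)\,dh.
\]
If all periods of $\re\Phi$ lie in a discrete group $G\subset\real^3$, then $X=(x_1,x_2,x_3)=\re\int\Phi$ is a conformal minimal immersion of $\T$ in $\real^3/G$, and $g$ is the stereographic projection of its Gauss map.}
\medskip

The horizontal projection $f=x_1+ix_2$ is a local diffeomorphism wherever $|g|\ne1$. It satisfies
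\[
2\,df=\overline{g^{-1}dh}-g\,dh. \tag{1}
\]

Now let $G=L\Z e_2$, with $L>0$. Suppose that, at a puncture of $\T$, the form $\Phi$ has a simple pole with residue $-\frac{L}{2\pi}(v\pm ie_2)$, where $v=(v_1,0,v_3)$ is a real unit vector. In a holomorphic co-ordinate $u=e^{-\xi-i\eta}$ centred at the puncture,
\[
X=\frac{L}{2\pi}\,(\xi\,v\mp\eta\,e_2)+H(u),\qquad H\ \hbox{harmonic near}\ u=0. \tag{2}
\]
Hence the period around the puncture is $\pm Le_2$. The end is complete and proper, and its lift to $\real^3$ is asymptotic to a half-plane. This is a {\it Scherk-end with direction $v$}.

The map $f$ takes values in the cylinder $\C/iL\Z$. Adding the two points $x_1=\pm\infty$ turns this cylinder into a sphere $\Sigma$.

\stm{Lemma 2.1.}{\it If $v_1\neq0$, then $f$ extends to a local homeomorphism at the puncture. Its value there is the point $x_1=+\infty$ or $x_1=-\infty$, according to the sign of $v_1$.}

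\pf By (2), a lift of $f$ is an invertible linear function of $(\xi,\eta)$ plus a $2\pi$-periodic function of $\eta$ whose differential is $O(e^{-\xi})$. This lift is therefore injective on a half-plane $\xi>\xi_0$, and it changes by $\mp iL$ when $\eta$ increases by $2\pi$. So $f$ is injective near the puncture. The extension is clearly continuous, and it is open by invariance of domain.\fin

We shall also need a standard fact from plane topology.

\stm{Lemma 2.2.}{\it Let $f$ be a local homeomorphism from a neighbourhood of a closed disk $\Delta$ to a sphere $\Sigma$. If $f$ is injective on $\partial\Delta$, then it maps $\Delta$ homeomorphically onto one of the two closed disks bounded by $f(\partial\Delta)$.}

\pf By compactness, $f$ is injective near $\partial\Delta$. Hence it sends a collar of $\partial\Delta$ in $\Delta$ to one side of the Jordan curve $f(\partial\Delta)$. Use $f$ to glue to $\Delta$ the closed disk lying on the other side, and extend $f$ to this disk by the identity. We get a local homeomorphism from a closed connected surface to $\Sigma$. It is a covering map, and thus a homeomorphism.\fin

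\sect{3. The Costa surface}
Costa [C] discovered the following immersion, and Hoffman and Meeks [HM] proved that it is an embedding. See also [HK].

\stm{Theorem 3.1.}(The Costa surface). {\it There is $\mu_0>0$ with the following property. Consider the square torus $T_0$ and the form $dh$ given by
\[
g^2=\mu_0\,z(1+z^2),\qquad dh=\frac{-2i\,dz}{1+z^2}. \tag{3}
\]
Let $E=\{i,-i,\infty\}$ and $\T_0=T_0\setminus z^{-1}(E)$. Then $\re\Phi$ has no periods on $\T_0$, and $X_0=\re\int\Phi$ is a proper embedding in $\real^3$. Its three ends are graphs: the horizontal projection $f_0$ tends to $\infty$ at each puncture, and maps a punctured neighbourhood of it diffeomorphically onto the complement of a compact subset of $\C$.}
\medskip

We normalise $X_0$ so that it vanishes at the point $z=0$.

\sect{4. The Weierstrass data of the SC surfaces}
Take real parameters $(\theta,\mu,y)$ close to $(0,\mu_0,0)$, and write $s=\sin\theta$ and $\tau=\tan(\theta/2)$. We deform (3) into
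\[
g^2=R(z):=\tau^2+\mu\,\frac{(z-y)(1+z^2)}{1-\mu s^2z},\qquad dh=\frac{-2i\,dz}{1+z^2}. \tag{4}
\]
In this section and the next we assume $\theta>0$. The function $R$ has been chosen so that
\[
R(\pm i)=\tau^2\qquad\hbox{and}\qquad R(z)\sim-z^2/s^2\quad\hbox{as}\ z\to\infty. \tag{5}
\]

The numerator of $R$ is a real cubic close to $\mu_0z(1+z^2)$. Hence $R$ has three simple zeros: a real one $a$ near $0$, and $c$, $\bar c$ near $i$, $-i$. It has a simple pole at the large positive number $b=1/(\mu s^2)$, and a double pole at $\infty$. So (4) defines a torus $T$, on which $z$ has degree two. We call $A,B,C,D$ the branch points of $z$, which lie over $a,b,c,\bar c$. The set $z^{-1}(E)$ now has six points, and we put $\T=T\setminus z^{-1}(E)$.

On $\T$, the function $g$ has simple zeros at $A,C,D$ and a simple pole at $B$. The form $dh$ has simple zeros at these four points. Neither has any other zero or pole on $\T$, as Theorem 2.1 requires. We integrate from $A$. The height function is single-valued, namely
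\[
x_3=\log\left|\frac{z+i}{z-i}\right|. \tag{6}
\]

Since $R$ has real coefficients, $\T$ carries the involutions $\iota_1(z,g)=(\bar z,-\bar g)$ and $\iota_2(z,g)=(\bar z,\bar g)$. Both fix $A$ and pull $dh$ back to $-\overline{dh}$. It follows that
\[
\iota_j^*\re\Phi=\sigma_j\re\Phi,\qquad
\sigma_1={\rm diag}(1,-1,-1),\quad\sigma_2={\rm diag}(-1,1,-1). \tag{7}
\]
Here $\sigma_j$ is the half-turn about the $x_j$-axis.

\medskip\noindent\underline{Remark}: the co-ordinate used in [MRB] is $i\lambda(z-a)/(b-z)$, with $\lambda=|b-c|/|c-a|$.

\sect{5. The residues}
Put $L=2\pi/s$ and $G=L\Z e_2$.

\stm{Lemma 5.1.}{\it For all $\mu$ and $y$, the six punctures are Scherk-ends with period $\pm Le_2$. Their directions are $(\pm\cos\theta,0,\sin\theta)$ over $z=i$, $(\pm\cos\theta,0,-\sin\theta)$ over $z=-i$, and $(\pm1,0,0)$ over $z=\infty$.}

\pf At the two points over $z=i$ we have $g=\pm\tau$ by (5), and $dh$ has a simple pole with residue $-1$. Since $\tau^{-1}-\tau=2\cos\theta/s$ and $\tau^{-1}+\tau=2/s$, the residue of $\Phi$ is
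\[
-s^{-1}(\pm\cos\theta,\ \pm i,\ \sin\theta).
\]
Over $z=-i$ only the overall sign changes. Over $z=\infty$ take $u=1/z$. Then $dh=2i\,du/(1+u^2)$, and $g=\pm i/(su)+O(1)$ by (5). So $\Phi$ has a simple pole there, with residue $\pm s^{-1}(1,-i,0)$.\fin

\sect{6. Solution of the period problem}
The circle $|z-i/2|=1$ surrounds the branch values $a$ and $c$, and no others. Let $\gamma$ be one of its two closed lifts, chosen continuously in the parameters. By (1) and (6), $\re\Phi$ has no period on $\gamma$ if and only if
\[
F(\theta,\mu,y):=\frac{\sqrt\mu}{2i}\left(\overline{\int_\gamma g^{-1}dh}-\int_\gamma g\,dh\right)=0. \tag{8}
\]
On this fixed circle $R$ has no zeros or poles and is analytic in the parameters, also for $\theta\le0$. Hence $F$ is a real-analytic function, with values in $\C$, on a full neighbourhood of $(0,\mu_0,0)$. By Theorem 3.1, $F(0,\mu_0,0)=0$.

\stm{Lemma 6.1.}{\it At $(0,\mu_0,0)$, the complex numbers $\partial F/\partial\mu$ and $\partial F/\partial y$ are linearly independent over $\real$.}

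\pf For $\theta=0$ we have $g=\sqrt\mu\,w_y$, where $w_y^2=(z-y)(1+z^2)$. Therefore
\[
F(0,\mu,y)=\mu I(y)+\overline{J(y)},\qquad
I(y)=\int_\gamma\frac{w_y\,dz}{1+z^2},\qquad
J(y)=\int_\gamma\frac{dz}{w_y(1+z^2)}.
\]
Write $w=w_0$ and $m=\int_\gamma dz/w$. Shrink the circle onto the segment $z=it$, $0\le t\le1$, on which $w=\pm e^{i\pi/4}\sqrt{t-t^3}$. This shows that $m$ is a non-zero real multiple of $e^{i\pi/4}$, and that
\[
\bar m=-im,\qquad\int_\gamma\frac{z\,dz}{w}=i\kappa m,\qquad\hbox{where}\quad
\kappa=\frac{\int_0^1t\,(t-t^3)^{-1/2}\,dt}{\int_0^1(t-t^3)^{-1/2}\,dt}>0.
\]
Now use $w^2=z(1+z^2)$, the derivative $\partial_yw_y|_{y=0}=-w/(2z)$, and the identity
\[
d\left(\frac{2+3z^2}{w}\right)=\frac32\,\frac{z\,dz}{w}-\frac{dz}{w^3}.
\]
They give
\[
I(0)=i\kappa m,\qquad I'(0)=-\frac m2,\qquad
J'(0)=\frac12\int_\gamma\frac{dz}{w^3}=\frac34\,i\kappa m.
\]
Since $\overline{im}=-m$, we conclude that
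\[
\frac{\partial F}{\partial\mu}=i\kappa\,m,\qquad
\frac{\partial F}{\partial y}=-\Bigl(\frac{\mu_0}{2}+\frac{3\kappa}{4}\Bigr)m.
\]
These two numbers are non-zero and perpendicular.\fin

The implicit function theorem now provides real-analytic functions $\mu(\theta)$ and $y(\theta)$ which solve (8) for small $\theta$, with $\mu(0)=\mu_0$ and $y(0)=0$. From here on the parameters take these values, and $0<\theta<\pi/4$ is small. We add a subscript $\theta$ when it is needed.

The preimages under $z$ of the segments $[c,i]$, $[\bar c,-i]$ and $[b,+\infty]$ are three disjoint arcs in $T$. Each of them joins the two punctures over one point of $E$. We call them the {\it slits}, and denote their complement by $W\subset\T$.

\stm{Proposition 6.1.}{\it The map $X=\re\int_A\Phi$ is a complete proper minimal immersion of $\T$ in $\real^3/G$. On $W$ it lifts to a map $\tX:W\to\real^3$, with $\tX(A)=0$ and $\tX\circ\iota_j=\sigma_j\circ\tX$ for $j=1,2$.}

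\pf In $T$, the cycles $\gamma$ and $\iota_2\gamma$ are homotopic to the closed curves $z^{-1}([a,c])$ and $z^{-1}([a,\bar c])$. These cross exactly once, so they form a basis of $H_1(T,\Z)$. By (8) and (7), $\re\Phi$ has no period on $\gamma$ or on $\iota_2\gamma$. Together with the loops around the punctures, these two cycles generate $H_1(\T,\Z)$. The first assertion thus follows from Lemma 5.1.

Likewise, $H_1(W,\Z)$ is generated by $\gamma$, $\iota_2\gamma$ and the loops around the slits. The forms $\phi_1,\phi_2$ are odd in $g$, so their residues at the two endpoints of a slit cancel. In view of (6), $\re\Phi$ is exact on $W$. Finally, each $\iota_j$ preserves $W$ and fixes $A$, so (7) gives the last formula.\fin

We define $S=S_\theta$ as the preimage of $X(\T)$ in $\real^3$. It is connected, because the generator $Le_2$ of $G$ occurs as a period.

\sect{7. The embeddedness of the SC surfaces}
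As $\theta\to0$, the period $L$ tends to $\infty$ and the three segments under the slits shrink to the points of $E$. Moreover, $R$ tends to $\mu_0z(1+z^2)$ uniformly on compact subsets of $\C$. Near any point of $\T_0$, either $z$ or (at $z=0$) $g$ is a co-ordinate for all the curves (4) with $\theta$ small. In this co-ordinate $\Phi_\theta$ tends to $\Phi_0$. Consequently,
\[
\tX_\theta\to X_0\quad\hbox{smoothly on compact subsets of}\ \T_0. \tag{9}
\]

The next lemma controls the rest of the surface. For $\delta>0$ and $\omega\in E$, let $\Delta_\theta(\omega)\subset T_\theta$ be the set $\{|z-\omega|\le\delta\}$ if $\omega=\pm i$, and the set $\{|z|\ge1/\delta\}$ if $\omega=\infty$.

\stm{Lemma 7.1.}{\it Given $r>0$, there is $\delta>0$ such that the following holds for all sufficiently small $\theta>0$ and each $\omega\in E$. The projection $f_\theta$ is injective on $\Delta_\theta(\omega)\cap\T_\theta$, and the image of this set misses the disk of radius $r$ about $0$.}

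\pf We first choose $\delta$ small and then $\theta$ small. Each $\Delta_\theta(\omega)$ is a double cover of a closed disk, branched at one interior point. So it is itself a closed disk.

On $\Delta_\theta(\pm i)$ we have $|g|<1$, because the limit of $R$ vanishes at $\pm i$. On $\Delta_\theta(\infty)$ we have $|g|>1$. Indeed, as soon as $\mu s^2\le1$ and $|y|\le1$, formula (4) gives
\[
|R(z)-\tau^2|\ \ge\ \mu\,\frac{(|z|-1)(|z|^2-1)}{1+|z|}\ =\ \mu\,(|z|-1)^2\qquad\hbox{for}\ |z|>1.
\]
By Lemmas 2.1 and 5.1, $f_\theta$ thus extends to a local homeomorphism from a neighbourhood of $\Delta_\theta(\omega)$ to $\Sigma$. It sends the two punctures to the points $x_1=\pm\infty$.

By Theorem 3.1, for small $\delta$ the map $f_0$ embeds $\partial\Delta_0(\omega)$ as a smooth Jordan curve which surrounds the closed disk of radius $r$. By (9), the same is true of $f_\theta$ on $\partial\Delta_\theta(\omega)$, and this curve lies in the strip $|x_2|<L/2$. Lemma 2.2 shows that $f_\theta$ maps $\Delta_\theta(\omega)$ homeomorphically onto one side of the curve. This side contains the points $x_1=\pm\infty$, so it is the outer one.\fin

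\stm{Theorem 7.1.}{\it There is $\theta_0\in(0,\pi/4)$ such that $X_\theta:\T_\theta\to\real^3/G$ is an embedding for $0<\theta<\theta_0$.}

\pf Since $X_\theta$ is a proper immersion, only injectivity is in question. Suppose that $\theta_n\to0$ and that $X_{\theta_n}(p_n)=X_{\theta_n}(q_n)$ with $p_n\ne q_n$. We may assume that $z(p_n)\to\omega$ and $z(q_n)\to\omega'$ in $\C\cup\{\infty\}$.

Suppose first that neither limit lies in $E$. Along a subsequence, $p_n$ and $q_n$ then converge to points $p,q\in\T_0$. The difference $\tX_{\theta_n}(p_n)-\tX_{\theta_n}(q_n)$ belongs to $L\Z e_2$ and is bounded by (9), so it vanishes for large $n$. Hence $X_0(p)=X_0(q)$, and $p=q$ by Theorem 3.1. But $X_0$ is an immersion, so by (9) the maps $\tX_{\theta_n}$ are injective on a fixed neighbourhood of $p$ for large $n$. This is a contradiction.

Suppose now that one limit, say $\omega$, lies in $E$. By Lemma 7.1, the distance from $0$ to $f_{\theta_n}(p_n)=f_{\theta_n}(q_n)$ tends to $\infty$. In view of (9), $\omega'$ must lie in $E$ too. The height (6) takes the three different values $+\infty,-\infty,0$ at $z=i,-i,\infty$. As $p_n$ and $q_n$ have the same height, $\omega=\omega'$. For large $n$ both points then lie in $\Delta_{\theta_n}(\omega)$, which contradicts Lemma 7.1.\fin

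Item (d) of Theorem 1.1 is now proved.

\sect{8. The fundamental piece and the symmetries}
Fix $\theta\in(0,\theta_0)$. Add to $W$ the two banks of each slit, without the punctures, and let $P$ be the image of this bordered surface under the continuous extension of $\tX$. The images of the two banks of a slit differ by the period around one puncture, which is $\pm Le_2$. By Theorem 7.1, $P$ is therefore an embedded surface with six border curves, and its translates by $G$ cover $S$ with disjoint interiors.

The half-turns $\sigma_1$ and $\sigma_2$ preserve $P$, and $\iota_1$ interchanges the slits through $C$ and $D$. So the four border curves which come from these two slits are congruent.

By (6), $x_3$ vanishes exactly where $z$ is real. Along this set $dh$ is imaginary, and there are three parts to consider.
\begin{itemize}
\item Over $(-\infty,a]$, $g$ is imaginary, so $\re\phi_2=0$. This arc passes through $A$, and is properly embedded in the $x_1$-axis. Its image is thus the whole axis, which we call $l_1$.
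\item Over $[a,b]$, $g$ is real, so $\re\phi_1=0$. This closed curve is embedded by $X$ in the circle $\real e_2/G$, hence onto it. Cut open at $B$, it gives a segment $l_2\subset P$ of the $x_2$-axis, of length $L$. Since $\sigma_1(l_2)=l_2$, its midpoint is the origin.
\item Over $[b,+\infty)$, $g$ is imaginary again. The two banks of this slit are therefore mapped onto the parallels to $l_1$ through the endpoints of $l_2$.
\end{itemize}
Hence $S\cap\{x_3=0\}$ consists of the $x_2$-axis and the lines
\[
\Lambda_k=\{x_2=kL/2,\ x_3=0\},\qquad k\in\Z.
\]
The half-turn about $\Lambda_k$ equals $\sigma_1$ followed by the translation $kLe_2$. It follows that the half-turns about the border lines of $P+jLe_2$ carry this piece to $P+(j\pm1)Le_2$. In this way all of $S$ is produced from $P$.

\stm{Proposition 8.1.}{\it Every symmetry of $S$ is one of $1,\sigma_1,\sigma_2,\sigma_1\sigma_2$, followed by a translation in $G$.}

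\pf Let $\Psi$ be an isometry of $\real^3$ with $\Psi(S)=S$. By (2) and Lemma 5.1, $S$ lies at finite Hausdorff distance from the union of the three planes
\[
x_3=0,\qquad x_3=x_1\tan\theta,\qquad x_3=-x_1\tan\theta. \tag{10}
\]
So the linear part of $\Psi$ permutes them. It preserves the first, which is the only one that makes equal angles with the other two. For $t\ne0$, (6) shows that $S\cap\{x_3=t\}$ is compact modulo $G$, so this set cannot contain two perpendicular lines. Thus $\Psi$ preserves $\{x_3=0\}$. Consequently it preserves the $x_2$-axis and permutes the lines $\Lambda_k$.

At both ends of each $\Lambda_k$ we have $g\to\infty$. Where $\Lambda_k$ meets the $x_2$-axis, $g=0$ for even $k$ and $g=\infty$ for odd $k$. The normal at this point is therefore opposite to the limit normal along $\Lambda_k$ for even $k$, and equal to it for odd $k$. Hence $\Psi$ preserves the parity of $k$.

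After a translation in $G$, we may then assume that $\Psi$ fixes the origin, so that $\Psi={\rm diag}(\pm1,\pm1,\pm1)$. Composing with $\sigma_1$ and $\sigma_2$ as needed, we reduce to $\Psi={\rm diag}(1,1,\pm1)$. Near the origin, $S$ is the graph of a function of $(x_1,x_2)$ which is not identically zero. This excludes the minus sign.\fin

We can now finish the proof of Theorem 1.1. By Proposition 8.1 the translation group of $S$ is exactly $G$. So the quotient is $\T$, which has genus one and six Scherk-ends. This gives (a). The same proposition shows that the half-turns about $l_1$, $l_2$ and $\Lambda_{\pm1}$ generate all symmetries of $S$, which completes (c).

A symmetry of $P$ preserves $S$, by analyticity. No non-trivial translation in $G$ preserves $P$, so the symmetry group of $P$ is $\{1,\sigma_1,\sigma_2,\sigma_1\sigma_2\}$. This completes (b). Finally, the data (4) are analytic in $\theta$, and $\theta$ is the least angle between the planes (10). Distinct members of the family are therefore not similar.\fin

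All symmetries of $S$ preserve the orientation of $\real^3$. Hence $S$ has no plane of symmetry and, by the Schwarz reflection principle, no planar geodesic other than its straight lines. This recovers the answer given in [MRB] to Traizet's question.

\sect{References}
\vspace{-\baselineskip}
\begin{description}
\itemsep=0pt
\item{[C]} Costa, C.: Example of a complete minimal immersion in $\real^3$ of genus one and three embedded ends. Bol. Soc. Bras. Mat. {\bf 15} 47--54 (1984)
\item{[HK]} Hoffman, D., Karcher, H.: Complete embedded minimal surfaces of finite total curvature. In: Geometry V, Encyclopaedia Math. Sci. {\bf 90}, Springer, 5--93 (1997)
\item{[HM]} Hoffman, D., Meeks, W. H.: A complete embedded minimal surface in $\real^3$ with genus one and three ends. J. Differential Geom. {\bf 21} 109--127 (1985)
\item{[HMR]} Hauswirth, L., Morabito, F., Rodr\'\i guez, M. M.: An end-to-end construction for singly periodic minimal surfaces. Pacific J. Math. {\bf 241} 1--61 (2009)
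\item{[K]} Karcher, H.: Construction of minimal surfaces. Surveys in Geometry, University of Tokyo, 1--96 (1989)
\item{[LRB]} L\"ubeck, K., Ramos Batista, V.: A limit-method for solving period problems on minimal surfaces. arXiv:0806.3086 (2008)
\item{[MRB]} Mart\'\i n, F., Ramos Batista, V.: The embedded singly periodic Scherk-Costa surfaces. Math. Ann. {\bf 336} 155--189 (2006); arXiv:math/0408410
\item{[Sk]} Scherk, H. F.: Bemerkungen \"uber die kleinste Fl\"ache innerhalb gegebener Grenzen. J. Reine Angew. Math. {\bf 13} 185--208 (1835)
\item{[SRB]} da Silva, M. F., Ramos Batista, V.: Scherk saddle towers of genus two in $\real^3$. arXiv:0906.1546 (2009)
\item{[T1]} Traizet, M.: Construction de surfaces minimales en recollant des surfaces de Scherk. Ann. Inst. Fourier {\bf 46} 1385--1442 (1996)
\item{[T2]} Traizet, M.: An embedded minimal surface with no symmetries. J. Differential Geom. {\bf 60} 103--153 (2002)
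\end{description}

\end{document}
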